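\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,mathrsfs,enumerate}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\CP{\mathbb{CP}}
\newcommand\Ascr{\mathscr{A}}
\newcommand\Cscr{\mathscr{C}}
\newcommand\Hscr{\mathscr{H}}
\newcommand\Pscr{\mathscr{P}}
\newcommand\dist{\mathrm{dist}}
\newcommand\diam{\mathrm{diam}}
\newcommand\length{\mathrm{length}}
\newcommand\dibar{\overline\partial}

\begin{document}

\title[The Calabi--Yau problem with uncountably many ends]
{The Calabi--Yau problem for Riemann surfaces\\ with uncountably many ends}
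\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that every open Riemann surface of finite genus without point ends is the complex structure of a
complete bounded minimal surface in $\R^3$, and of a complete bounded injectively immersed holomorphic null curve
in $\C^3$. This was known for surfaces with countably many ends; here the space of ends is arbitrary.
We also give a metric condition on a prescribed Cantor set in a compact Riemann surface under which its
complement is a complete bounded complex curve in $\C^2$. The condition is sharp for the classical
self-similar Cantor sets in a square.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An immersion of an open surface into a Euclidean space is {\em complete} if it sends each divergent path to a
path of infinite length. The {\em conformal Calabi--Yau problem} asks which open Riemann surfaces admit a complete
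conformal minimal immersion in $\R^3$ with bounded image. It grew out of the conjectures of Calabi \cite{Calabi}
and the questions of Yau \cite{Yau}.

The disc has this property by Nadirashvili \cite{Nadirashvili}, and all topological types occur by Ferrer,
Mart\'in, and Meeks \cite{FMM}. Alarc\'on and Forstneri\v c showed that every bordered Riemann surface occurs
\cite{AF2015} (see also \cite{ADFL}). They then extended this to every surface of finite genus with
{\em countably many} ends, none of which is a point end \cite{AF2021}. The paper \cite{AF2021} also allows further
ends which are screened off by discs so as to lie at infinite distance. Forstneri\v c \cite{Forstneric} found in
each compact Riemann surface a Cantor set whose complement occurs, and Alarc\'on \cite{Alarcon} made such examples
proper in minimally convex domains. These Cantor sets are built together with the immersion, so the complex
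structure is not prescribed. We refer to \cite[Chapter 7]{AFL} and \cite{Alarcon} for surveys.

Our main result removes the countability assumption. Recall that every open Riemann surface of finite genus
is a domain in a compact one.

\begin{theorem}\label{th:main}
Let $R$ be a compact connected Riemann surface and $M\subsetneq R$ be a domain such that no connected component of
$R\setminus M$ is a point. Then there is a complete conformal minimal immersion $M\to\R^3$ with bounded image.
It can be chosen to be the real part of a complete, bounded, injective holomorphic null immersion $M\to\C^3$.
\end{theorem}

Nothing is assumed about the number, shape, or mutual position of the components of $R\setminus M$. For example,
the theorem applies to $\CP^1\setminus(C\times[0,1])$ for every Cantor set $C\subset\R$.

\begin{remark}\label{rem:thick}
An isolated point is removable for bounded harmonic functions, so some restriction on point ends is necessary.
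However, many point ends can be allowed. By a {\em continuum} we mean a compact connected set with more than one point.
Fix a smooth metric on $R$. We say that $K=R\setminus M$ is {\em thick} at $p$ if there is $c>0$ such that, for all small
$r>0$, the set $K\cap \overline D(p,r)$ contains a continuum of diameter at least $cr$. This holds whenever
the component of $K$ containing $p$ is not a point. We shall prove Theorem \ref{th:main}, with uniform approximation,
for every domain $M$ whose complement is thick at each point of $bM$; see Theorem \ref{th:mainbis}.
\end{remark}

The Riemann--Hilbert method used in the cited works lengthens the paths which approach a chosen boundary component.
It does so in a collar whose width one cannot bound from below, and countably many such collars may miss most of the ends.
We need a deformation which acts near all ends at once, at an arbitrarily small scale $\delta$, with bounds independent
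of $\delta$. Such a deformation has up to about $\delta^{-2}$ singularities in irregular position. Each of them
imposes a quadratic period condition, and these conditions are strongly coupled.
The main new ingredient is a uniform solution of this system for an arbitrary configuration
(Proposition \ref{prop:balance}). We join the singularities by a network with edges of all lengths, attach a
rational function to each edge, and transport the unwanted periods through the network.

For complex curves there are no period conditions, and a simpler version of the construction applies to prescribed
Cantor sets. Let $\Hscr^\alpha_\infty$ denote the Hausdorff content.

\begin{theorem}\label{th:cantor}
Let $M=R\setminus K$ be a domain in a compact connected Riemann surface, with $K\ne\varnothing$. Assume that for every
$p\in bM$ there is $\alpha>1$ such that
\[
	\liminf_{r\to0}\, r^{-\alpha}\,\Hscr^\alpha_\infty\bigl(K\cap \overline D(p,r)\bigr)>0 .
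\]
Then there is a continuous map $R\to\C^2$ whose restriction to $M$ is a complete holomorphic immersion.
In particular, $M$ is a complete bounded minimal surface in $\R^4$.
\end{theorem}

Consider the Cantor set $C_\lambda$ $(0<\lambda<1/2)$ obtained from a square by repeatedly removing central crosses
and keeping four corner squares of relative size $\lambda$. It has zero area. Its complement in $\CP^1$ is a complete
bounded complex curve in $\C^2$ {\em if and only if} $\lambda>1/4$. Indeed, Theorem \ref{th:cantor} applies when
$\lambda>1/4$, while for $\lambda\le1/4$ all bounded holomorphic functions on $\CP^1\setminus C_\lambda$ are constant
by the theorems of Painlev\'e and Garnett \cite{Garnett}.

A totally disconnected set is nowhere thick, so our results do not answer the question in \cite{Forstneric} of which
Cantor sets work in $\R^3$. The following is a test case.

\begin{problem}
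For which $\lambda$ is $\CP^1\setminus C_\lambda$ a complete bounded minimal surface in $\R^3$?
\end{problem}

\section{Tools and notation}\label{sec:tools}

We identify $\C^3$ isometrically with the space of symmetric $2\times2$ matrices, with the Hilbert--Schmidt norm, by
\[
	(z_1,z_2,z_3)\longmapsto \frac1{\sqrt2}\begin{pmatrix} z_1+iz_2& iz_3\\ iz_3& z_1-iz_2\end{pmatrix}.
\]
The null quadric $z_1^2+z_2^2+z_3^2=0$ becomes $\{ss^T:s\in\C^2\}$. A {\em null immersion} is a holomorphic immersion
$F$ whose differential takes values in this quadric. Its real part is a conformal minimal immersion, and the metrics
induced by $F$ and $\Re F$ differ by a constant factor \cite[Chapter 2]{AFL}.

We use the classical spinor representation (cf.\ \cite{AF2015}). One has $dF=ss^T$, where the {\em spinor} $s$ is a pair of holomorphic
sections, without common zeros, of a square root $S$ of the canonical bundle. Conversely, such a pair defines a null
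immersion if $ss^T$ has no periods. Over a coordinate disc, $S$ has a frame $\sqrt{dz}$. A null immersion which is
uniformly close to $F$ on a bordered surface has a spinor in the same bundle $S$. We call $F$ {\em nonflat} if its
Gauss map $[s]$, with values in $\CP^1$, is nonconstant.

Let $N$ be the interior of a compact bordered Riemann surface $\overline N=N\cup bN$. A null immersion of $\overline N$
is understood to be of class $\Cscr^1$, and $\dist_F$ is the distance induced by $F$. The following facts are known.

\begin{lemma}\label{lem:known}
\begin{enumerate}[\rm (a)]
\item There are null immersions $\overline N\to\C^3$. Each of them is a uniform limit of nonflat injective null immersions
defined on neighbourhoods of $\overline N$ in a larger Riemann surface.
\item Given $p_0\in N$ and $L>0$, every null immersion $\overline N\to\C^3$ is a uniform limit of null immersions
$F:\overline N\to\C^3$ with $\dist_F(p_0,bN)>L$.
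\item Let $s$ be the spinor of a nonflat null immersion of $N$, and let $\gamma_1,\ldots,\gamma_l$ be a homology basis
of $N$. The linear map $u\mapsto\bigl(\int_{\gamma_j}(su^T+us^T)\bigr)_{j}\in(\C^3)^l$, defined on pairs $u$ of sections of $S$
which are holomorphic near $\overline N$, is surjective.
\end{enumerate}
\end{lemma}

For (a) and (c) see \cite{AF2014} or \cite[Chapter 3]{AFL}. Part (b) is the outcome of the Riemann--Hilbert method
\cite{ADFL}; it is stated in this form in \cite[Lemma 2.7]{Forstneric}.

Next we record that the induced distance is lower semicontinuous.

\begin{lemma}\label{lem:lsc}
Given a null immersion $F:\overline N\to\C^3$ and $\eta>0$, there is $\eta'>0$ with the following property.
Let $\gamma$ be a path in $N$ from $x$ to $y$ and $G$ be a continuous $\C^3$-valued map defined along $\gamma$. If every subarc of
$\gamma$ of $\dist_F$-diameter at least $\eta'$ contains a point where $|G-F|<\eta'$, then
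$\length(G\circ\gamma)\ge\dist_F(x,y)-\eta$.
\end{lemma}

\begin{proof}
Let $D$ be the diameter of $(\overline N,\dist_F)$. Choose $\varrho<\eta/4$ such that $|F(x')-F(y')|\ge(1-\eta/4D)\varrho$
whenever $\dist_F(x',y')=\varrho$. Mark successive points of $\gamma$, each at distance $\varrho$ from the preceding one.
Keep the first $\lfloor\dist_F(x,y)/\varrho\rfloor$ of them, and move each one forward, by a distance of at most
$\eta'<\varrho$, to a point where $|G-F|<\eta'$. The resulting polygon inscribed in $G\circ\gamma$ has length at least
$\dist_F(x,y)-2\varrho-\eta/4-4\eta'D/\varrho$.
\end{proof}

In particular, if $F'$ is an immersion of a domain $N'\subset N$ with $|F'-F|<\eta'$, then $\dist_{F'}\ge\dist_F-\eta$ on $N'$.

The last tool replaces a pole by a singularity spread over a continuum. Matching Laurent coefficients in this way
is a familiar device from Vitushkin's work \cite{Vitushkin}.

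\begin{lemma}\label{lem:plug}
Let $\Gamma\subset\{|z|\le1\}$ be a continuum with connected complement which joins $0$ to the unit circle, and let
$\psi:\C\setminus\Gamma\to\{|\xi|>1\}$ be the Riemann map fixing $\infty$. For every $P=\sum_{j=1}^{m-1}c_jz^{-j}$ there is a
unique function $\widetilde P=\sqrt{\psi'}\,\sum_{j=1}^{m-1}\tilde c_j\psi^{-j}$ with $\widetilde P-P=O(z^{-m})$ at infinity.
It depends linearly on $P$, and there is a constant $A_m$, depending only on $m$, such that
\[
	|\widetilde P|\le A_m\max_j|c_j|\,|\psi'|^{1/2}\ \ \text{on }\C\setminus\Gamma,\qquad
	|\widetilde P-P|\le A_m\max_j|c_j|\,|z|^{-m}\ \ \text{for }|z|\ge2.
\]
\end{lemma}

\begin{proof}
The function $\psi'$ has no zeros on the simply connected domain $\CP^1\setminus\Gamma$, so it has a square root.
We have $1\le|\psi'(\infty)|\le4$, and the maps $\psi$ form a normal family on $\{|z|>1\}$. Hence the coefficients $\tilde c_j$
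solve a triangular system with bounded entries whose diagonal is bounded away from zero. This gives the first estimate.
The second one follows from the Schwarz lemma at infinity.
\end{proof}

\section{Balancing the periods of a square}\label{sec:balance}

A nonempty finite set $Z\subset\C$ is {\em paired} if it is a union of {\em unit pairs} $\{v,v'\}$, with $|v-v'|=1$, and points of
different pairs are at distance at least $10$. We write
\[
	d(\zeta)=\dist(\zeta,Z),\qquad W=\{d\ge1/4\},\qquad W'=\{d\ge1/3\}.
\]

\begin{proposition}\label{prop:balance}
There are absolute constants $A,\theta>0$ and an integer $k\ge56$ such that the following holds with $\kappa=3k/2$.
For every paired set $Z$ there are a closed polydisc $B$ and rational functions $\tau_b$, depending affinely on $b\in B$,
which vanish at infinity and have poles only in $Z$, of order at most $k$. Together with their derivatives
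$\sigma_b=\tau_b^{(14)}$ they satisfy
\begin{equation}\label{eq:size}
	|\sigma_b|\le A\,d^{-\kappa},\qquad |\tau_b|\le A\,d^{14-\kappa}\qquad\text{on }W.
\end{equation}
For $0\le t\le1$ let $H_t$ be the set of continuous functions $h$ on $W$, holomorphic in the interior, with
$|h|\le\theta d^{-\kappa}+t/d$. We give $H_t$ the compact-open topology.
\begin{enumerate}[\rm (a)]
\item If $b\in B$ and $h\in H_t$, then $|\sigma_b+h|\ge1$ at the midpoint of every unit pair.
\item There is a continuous map $\Pscr:B\times H_t\to B$ such that, if $\Pscr(b,h)=b$, then
\[
	\Bigl|\int_\gamma(\sigma_b+h)^2d\zeta\Bigr|\le A\bigl(d(\zeta_0)^{-\kappa}+d(\zeta_1)^{-\kappa}\bigr)
	+A\,t^2\,\#Z\,(1+\length\,\gamma)
\]
for every path $\gamma$ in $W'$ from $\zeta_0$ to $\zeta_1$. For closed paths the first term on the right may be omitted.
\end{enumerate}
\end{proposition}

Take $t=0$ and $h=0$. Brouwer's theorem then gives a rational function whose derivative is a perfect square, which is
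uniformly bounded on $W'$, and whose derivative is not small at the midpoint of any unit pair. The term $h$ leaves room for
the corrections needed in Section \ref{sec:proof}. The network used below is of the same kind as the geometric spanners
of computational geometry; cf.\ \cite{CK}.

\begin{proof}
The letter $C$ stands for absolute constants independent of $k$, and $A$ for constants which depend only on $k$.
We put $\theta=k^{-17}$ and take $k$ large.

\smallskip\noindent{\em Step 1: the network.}
Inspect all segments joining two distinct points of $Z$ in order of increasing length. Say that a segment $e$ {\em represents} a segment
of length $\varrho$ if $0.99\varrho\le|e|\le\varrho$ and their midpoints are at most $\varrho/100$ apart.
Accept a segment as an {\em edge} unless it is represented by an edge accepted earlier. Then every segment is represented
by an edge, and every unit pair spans an edge. For $\varrho\ge D$, a disc of radius $\varrho$ contains at most
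$C(\varrho/D)^2$ edges with lengths in $[D,2D]$.

Let $v\ne v'$ be points of $Z$ with $|v-v'|=\varrho$, and choose an edge $[a,a']$ representing $[v,v']$. Label its endpoints so that
the two directions make an angle of at most $\pi/2$. Then $|v-a|$ and $|v'-a'|$ are at most
$(0.01+2^{-1/2})\varrho<3\varrho/4$. Define a chain of edges from $v$ to $v'$ recursively by
\[
	\Lambda(v,v)=0,\qquad \Lambda(v,v')=\Lambda(v,a)+[a,a']+\Lambda(a',v').
\]
The recursion ends since distinct points of $Z$ are at distance at least $1$. The $n$-th generation contributes at most $2^n$ edges,
each of length at most $(3/4)^n\varrho$. Hence:
\begin{enumerate}
\item[($*$)] The edges of $\Lambda(v,v')$ have length at most $\varrho$ and lie within $C\varrho$ of $v$. Counted with
multiplicity, at most $C(\varrho/D)^4$ of them have length at least $D$.
\end{enumerate}

For an edge $e$ and a point $\zeta\notin Z$, let $d_1\le d_2$ be the distances from $\zeta$ to the endpoints of $e$, and put
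\[
	q_e(\zeta)=\frac{d(\zeta)\,|e|}{2d_2^{\,2}}\le1 .
\]
At most $C4^{j-i}$ edges have $|e|\approx2^i$ and $d_2\approx2^j$, and for them $q_e\approx 2^{-j}d\cdot2^{i-j}$.
Summing over $i$ and $j$ gives
\begin{equation}\label{eq:sumq}
	\sum_e q_e(\zeta)^3\le C .
\end{equation}
If $q_e(\zeta)$ is close to $1$, then $d_1/d$, $d_2/d$, and $|e|/2d$ are close to $1$. By the parallelogram law, the distance from
$\zeta$ to the midpoint of $e$ is then a small multiple of $d$. If two edges had this property, the earlier one would represent
the later one. So there is an absolute constant $q_*<1$ such that
\begin{equation}\label{eq:one}
	\text{at each point $\zeta$, at most one edge satisfies $q_e(\zeta)>q_*$.}
\end{equation}

\smallskip\noindent{\em Step 2: the function attached to an edge.}
For $j=0,1$ let $\phi_j$ be the $14$th derivative of $x^j(1-x^2)^{-k}$, and let $n_j$ be its $L^2$ norm on the imaginary axis.
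On this axis, $\phi_0$ is real and even, while $\phi_1$ is imaginary and odd. Substituting $x=iy/\sqrt k$ and letting $k\to\infty$,
we find that $n_0^2\approx k^{27/2}$, $n_1^2\approx k^{25/2}$, and $|\phi_0(0)|\approx k^7$. Thus $n_j\ge1$ and
$|\phi_0(0)|\ge2n_0$ for large $k$. For $|\beta|\le1$ set
\[
	\varphi_\beta=(1+\beta/4)\,\phi_0/n_0+(1-\beta/4)\,\phi_1/n_1 .
\]
Then
\begin{equation}\label{eq:model}
	\int_\R\varphi_\beta(iy)^2\,dy=\beta,\qquad |\varphi_\beta(0)|\ge3/2 .
\end{equation}
Orient the edges, and let $B=\{b=(b_e):|b_e|\le1\}$. For $e=[v,v']$ define
\[
	\sigma_e(\zeta)=(|e|/2)^{-\kappa}\,\varphi_{b_e}\Bigl(\frac{2\zeta-v-v'}{v'-v}\Bigr),
	\qquad\text{and put}\quad \sigma_b=\sum_e\sigma_e .
\]
Let $\tau_e$ and $\tau_b$ be the $14$-fold primitives of $\sigma_e$ and $\sigma_b$ which vanish at infinity.
By \eqref{eq:model}, the period of $\sigma_e^2d\zeta$ around an endpoint of $e$ equals $\pm\pi_eb_e$, where $\pi_e$ is a constant with
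\begin{equation}\label{eq:capacity}
	|\pi_e|=(|e|/2)^{1-2\kappa}.
\end{equation}

Let $x_j=2d_j/|e|$, so $x_1\le x_2$ and $x_2\ge1$. The Cauchy estimate on a disc of radius $x_1/k$ gives
$|\varphi_\beta|\le Ck^{14}x_1^{-14-k}x_2^{1-k}$. Since $q_e=(d/d_1)(x_1/x_2)x_2^{-1}$ and $k\ge56$, we get
\begin{equation}\label{eq:edge}
	d^{\kappa}|\sigma_e|\le Ck^{14}\Bigl(\frac d{d_1}\Bigr)^{\kappa}\Bigl(\frac{x_1}{x_2}\Bigr)^{k/2-14}x_2^{-13-k/2}
	\le Ck^{14}q_e^{k/4}.
\end{equation}
In the same way, $d^{\kappa-14}|\tau_e|\le Cq_e^{k/4}$. Now \eqref{eq:sumq} gives \eqref{eq:size}, and more precisely
$|\sigma_b|\le Ck^{14}d^{-\kappa}$.

Let $e(\zeta)$ be an edge maximizing $q_e(\zeta)$. By \eqref{eq:sumq}, \eqref{eq:one}, and \eqref{eq:edge}, we have for large $k$ that
\begin{equation}\label{eq:dominant}
	\sum_{e\ne e(\zeta)}|\sigma_e(\zeta)|\le Ck^{14}q_*^{k/4-3}d^{-\kappa}\le\theta d^{-\kappa}.
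\end{equation}
At the midpoint of a unit pair, $e(\zeta)$ is the edge spanned by this pair. There,
$|\sigma_b+h|\ge(3/2-2\theta)2^\kappa-2\ge1$. This proves (a).

Consider the $1$-form
\[
	\omega=\Bigl((\sigma_b+h)^2-\sum_e\sigma_e^2\Bigr)d\zeta .
\]
From \eqref{eq:dominant} and the inequality $2|\sigma_b|t/d\le\theta d^{-2\kappa}+At^2d^{-2}$ we obtain
\begin{equation}\label{eq:omega}
	|\omega/d\zeta|\le Ck^{-3}d^{-2\kappa}+At^2d^{-2}\qquad\text{on }W.
\end{equation}

\smallskip\noindent{\em Step 3: transporting the periods of $\omega$.}
Tile the plane by the maximal dyadic squares $Q$ with $\diam\,Q\le\max\{1,\dist(Q,Z)\}/100k$. We translate the dyadic
grid so that none of its vertices lies on an edge. For each $v\in Z$, merge the squares meeting $\overline D(v,1/4)$ into a
single cell $Q\subset D(v,1/3)$, and put $c_Q=v_Q=v$. Each remaining square $Q$ is a cell by itself, and it lies in $W$.
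For such a cell, let $v_Q\in Z$ be nearest to its centre, and choose $c_Q$ in its interior such that the segment $[v_Q,c_Q]$
contains no vertex of the tiling.

A {\em side} is an oriented segment $\ell$ which is the intersection of two squares from different cells $Q,Q'$.
Let $\ell^*$ be a polygonal arc in $Q\cup Q'$ from $c_Q$ to $c_{Q'}$, made of at most $A$ segments, which crosses $\ell$ once
and meets no other side. We order $Q,Q'$ so that the intersection number $\ell\cdot\ell^*$ equals $1$.
With $d_\ell=\min_\ell d\ge1/4$, we have $|\ell|\le d_\ell$ and
\begin{equation}\label{eq:vv}
	|v_Q-v_{Q'}|\le2(1+1/k)\,d_\ell .
\end{equation}
A disc of radius $C\varrho$ meets at most $Ck^2$ sides with $d_\ell\in[\varrho,2\varrho]$.

Put $I_\ell=\int_\ell\omega$. Let $I'_\ell$ be the point nearest to $I_\ell$ in the closed disc about $0$ of radius
$Ck^{-3}d_\ell^{1-2\kappa}$, with $C$ as in \eqref{eq:omega}. Then $|I_\ell-I'_\ell|\le At^2/d_\ell$, and hence
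\begin{equation}\label{eq:rest}
	\sum_\ell|I_\ell-I'_\ell|\le At^2\,\#Z .
\end{equation}
We send the amount $I'_\ell$ from $v_Q$ to $v_{Q'}$ through the network. The resulting loads $\lambda_e\in\C$ are defined by
\[
	\sum_\ell I'_\ell\,\Lambda(v_Q,v_{Q'})=\sum_e\lambda_e\,e .
\]
Fix an edge $e$ and put $\varrho=|e|/(2+2/k)$. By ($*$) and \eqref{eq:vv}, a side which contributes to $\lambda_e$ has
$d_\ell\ge\varrho$ and lies within $Cd_\ell$ of $e$. At most $Ck^2$ such sides have $d_\ell\in[2^j\varrho,2^{j+1}\varrho]$,
and each of them uses $e$ at most $C2^{4j}$ times. Since $(1+1/k)^{2\kappa}\le C$, it follows that
\[
	|\lambda_e|\le Ck^{-1}\sum_{j\ge0}2^{4j}(2^j\varrho)^{1-2\kappa}\le Ck^{-1}(|e|/2)^{1-2\kappa}.
\]
We now fix $k$ so large that this is at most $|\pi_e|$; see \eqref{eq:capacity}.

The form $\sigma_e^2d\zeta$ has a primitive $\Psi_e$ on $\CP^1\setminus e$ which vanishes at infinity.
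Write $[\Psi]_\ell$ for the increment of a function $\Psi$ between the endpoints of $\ell$. We choose the sign of $\pi_e$ so that
\begin{equation}\label{eq:jump}
	\int_\ell\sigma_e^2\,d\zeta=[\Psi_e]_\ell+\pi_eb_e\,(\ell\cdot e)
\end{equation}
for all sides $\ell$, and we define
\[
	\Pscr(b,h)=(-\lambda_e/\pi_e)_e\in B .
\]
This map is continuous by dominated convergence.

\smallskip\noindent{\em Step 4: the primitive is bounded.}
By \eqref{eq:edge} with $d_1$ in place of $d$, we have $|\sigma_e|\le A|e|^{k/4}d_1^{-5k/4}d_2^{-k/2}$. Integrate $\sigma_e^2$
along the ray from $\zeta$ which points away from the nearest point of $e$. At distance $y$ along this ray, the distances to the
endpoints of $e$ are at least $(d_1+y)/\sqrt2$ and $(d_2+y)/\sqrt2$. This gives $|\Psi_e|\le Ad^{1-2\kappa}q_e^{k/2}$, and so
$\sum_e|\Psi_e|\le Ad^{1-2\kappa}$.

For each side put $\hat\ell=[v_Q,c_Q]+\ell^*+[c_{Q'},v_{Q'}]$. For every side $\ell_0$ we have
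\begin{equation}\label{eq:dual}
	I_{\ell_0}=\sum_\ell I_\ell\,(\ell_0\cdot\hat\ell).
\end{equation}
Indeed, the arcs $\ell^*$ contribute $I_{\ell_0}$, and the total coefficient of a nontrivial segment $[v_Q,c_Q]$ is
$\pm\int_{bQ}\omega=0$.

The chain $z_\ell=\hat\ell-\Lambda(v_Q,v_{Q'})$ is a cycle. By ($*$), it lies within $Cd_\ell$ of $\ell$ and consists of at most
$Ad_\ell^4$ segments. We have $\ell_0\cdot z_\ell=[\nu_\ell]_{\ell_0}$, where $\nu_\ell$ is, up to sign, the winding number function
of $z_\ell$. Define $\Psi_0=\sum_\ell I'_\ell\nu_\ell$ at the endpoints of sides. If $\nu_\ell(\zeta)\ne0$, then $\ell$ lies within $Cd_\ell$ of $\zeta$,
and in particular $d_\ell\ge d(\zeta)/C$. Summing over dyadic ranges of $d_\ell$ gives $|\Psi_0|\le Ad^{5-2\kappa}$.
Since $|\ell_0\cdot\hat\ell|\le3$, we obtain from \eqref{eq:rest} and \eqref{eq:dual} that
\[
	\Bigl|I_{\ell_0}-[\Psi_0]_{\ell_0}-\sum_e\lambda_e(\ell_0\cdot e)\Bigr|\le At^2\,\#Z .
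\]
Assume now that $\Pscr(b,h)=b$, and add the identities \eqref{eq:jump}. The intersection numbers cancel. Thus
$\Psi=\Psi_0+\sum_e\Psi_e$ satisfies $|\Psi|\le Ad^{-\kappa}$ and
\[
	\Bigl|\int_{\ell_0}(\sigma_b+h)^2d\zeta-[\Psi]_{\ell_0}\Bigr|\le At^2\,\#Z\qquad\text{for every side }\ell_0 .
\]
Given a path $\gamma$ in $W'$, join each endpoint to a corner of its square. Each of these two segments changes the integral by at most
$A(d^{1-2\kappa}+t^2)$, and they are not needed if $\gamma$ is closed. The new path is homotopic in $W$ to a chain of at most
$A(1+\length\,\gamma)$ sides. Summing over them proves (b).
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

Let $M=R\setminus K$ be a domain with $K\ne\varnothing$. We shall work on domains $N\supset M$ obtained by removing from $R$
a nonempty finite family of pairwise disjoint continua contained in $K$. Such a domain has finite topology and no punctures,
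so it is the interior of a compact bordered Riemann surface. The symbols $\overline N$ and $bN$ always refer to this abstract
compactification, whereas $bM$ is the boundary of $M$ in $R$.

In view of Lemma \ref{lem:known} (a), Theorem \ref{th:main} is contained in the following result.

\begin{theorem}\label{th:mainbis}
Assume that $K$ is thick at every point of $bM$. Let $N_0\supset M$ be a domain as above and $F_0:\overline N_0\to\C^3$ be a null
immersion. Then $F_0$ can be approximated uniformly on $M$ by complete injective null immersions $M\to\C^3$.
\end{theorem}

Let $S\to N_0$ be the bundle containing the spinor of $F_0$. A pair $(N,F)$ is {\em admissible} if $N\subset N_0$ is a domain as above
and $F:\overline N\to\C^3$ is a null immersion whose spinor lies in $S|_N$. Fix $p_0\in M$. For $E\subset R$ we write
$\dist_F(p_0,E)$ for the distance in $N$ from $p_0$ to $E\cap N$; it is infinite if this set is empty.

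Let $\Delta\subset N_0$ be a disc with coordinate $z$, and let $0<c\le1$. A compact set $E\subset bM\cap\Delta$ is {\em $c$-thick} if
there is $r_0>0$ such that for all $p\in E$ and $r<r_0$ the set $K\cap\{|z-z(p)|\le r\}$ contains a continuum of diameter at least $cr$.

The following lemma is the main step. It moves $F$ along complex null lines and increases the distance to the whole set $E$ by
an amount proportional to the size of the motion.

\begin{lemma}\label{lem:step}
There are an absolute constant $A_0$ and a constant $g>0$ depending only on $c$ with the following property.
Let $(N,F)$ be admissible, $E\subset N$ be a nonempty $c$-thick set, and $w:V\to\C^2$ be a locally constant map with $|w|=1$
on a neighbourhood $V\subset N$ of $E$. Given $\epsilon,\eta>0$, there is an admissible pair $(N',F')$ with $N'\subset N$ such that
\begin{enumerate}[\rm (i)]
\item $|F'-F-\Phi\,ww^T|<\eta$ on $N'$ for some function $\Phi$ which vanishes off $V$ and satisfies $|\Phi|\le A_0\epsilon$,
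\item $\dist_{F'}(p_0,x)\ge\dist_F(p_0,x)-\eta$ for all $x\in N'$, and
\item $\dist_{F'}(p_0,E)\ge\dist_F(p_0,E)+g\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\em Step 1: general position.}
By Lemma \ref{lem:lsc}, we are free to perturb $F$ and $w$ slightly. So we may assume that $F$ is nonflat and holomorphic near $\overline N$,
with spinor $s_0$. The set $E\subset bM$ is nowhere dense. After precomposing $F$ with the flow of a nowhere vanishing holomorphic
vector field, for a suitable small complex time, the finitely many critical points of $[s_0]$ lie off $E$. Then $[s_0](E)$ is nowhere
dense in $\CP^1$, and after perturbing $w$ the vectors $s_0$ and $w$ are linearly independent at each point of $E$.
Shrink $V$ so that $V\Subset N\cap\Delta\setminus\{p_0\}$ and both properties hold on $\overline V$.

Complete $w$ to a locally constant unitary frame $(w,w')$. Choose a smoothly bounded open set $V_1$ with $E\subset V_1\Subset V$
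and a smooth function $\chi$, compactly supported in $V$, which equals $1$ near $\overline V_1$. Fix a homology basis of $N$.
Lemma \ref{lem:known} (c) gives pairs of sections $u_y$, depending linearly on $y\in(\C^3)^l$, such that $s_0u_y^T+u_ys_0^T$ has
period vector $y$.

Let $\delta>0$ be small and put $\zeta=z/\delta$. In what follows, $A$ denotes absolute constants. The constants implied by $O(\cdot)$
may depend on all the data chosen so far, but not on $\delta$.

\smallskip\noindent{\em Step 2: the new ends and the new spinor.}
Take a maximal subset of $E$ whose points have mutual $\zeta$-distances at least $20/c$. Within distance $2/c$ of each of these points
there is a continuum in $K$ of diameter at least $2$, and on it we choose two points at distance $1$.
This gives a paired set $Z\subset K$ in the $\zeta$-plane with
\begin{equation}\label{eq:Z}
	\#Z=O(\delta^{-2}),\qquad d\le22/c\ \ \text{on }E.
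\end{equation}
Apply Proposition \ref{prop:balance} to $Z$. Let $r<1/100$ be an absolute constant, to be chosen shortly. Each $v\in Z$ lies in a continuum
$\Gamma_v\subset K\cap\{|\zeta-v|\le r\}$ which reaches the circle $|\zeta-v|=r$. Since $M$ is connected, we may fill in
the holes of $\Gamma_v$ without leaving $K$. Put $N'=N\setminus\bigcup_v\Gamma_v$.

Our parameters range over the compact convex set
\[
	\mathbf B=\bigl\{(b,\alpha,\beta,y):\ b\in B,\ \ |\alpha_v|,|\beta_v|\le\delta^{10}\ (v\in Z),\ \ |y|\le\delta^6\bigr\}.
\]
Set
\[
	\rho=\sum_{v\in Z}\Bigl(\frac{\alpha_v}{\zeta-v}+\frac{\beta_v}{(\zeta-v)^2}\Bigr).
\]
On $W$ we have $|\rho|\le t/d$ with $t=5\delta^{10}\#Z=O(\delta^8)$. Let $P_v$ be the principal part of $\sigma_b+\rho$ at $v$.
It has order at most $k+14$, and its coefficients are bounded by $A$. Lemma \ref{lem:plug}, applied with $m=2k$ in the variable
$(\zeta-v)/r$, gives a function $\widetilde P_v$ on $\C\setminus\Gamma_v$ with
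\[
	|\widetilde P_v-P_v|\le Ar^{k-14}|\zeta-v|^{-2k}\qquad\text{on }W,
\]
where $A$ does not depend on $r$. Since $\sum_v|\zeta-v|^{-2k}\le Ad^{-\kappa}$ on $W$, we can fix $r$ so that
$h=\rho+\sum_v(\widetilde P_v-P_v)$ belongs to $H_t$. The function
\[
	f=\sigma_b+h=\sum_v\widetilde P_v
\]
is holomorphic on $\C\setminus\bigcup_v\Gamma_v$.

On $V\setminus V_1$ we have $f=O(\delta^9)$, and hence $f\sqrt{d\zeta}=O(\delta^8)\sqrt{dz}$. A fixed Cauchy--Green operator on a
neighbourhood of $\overline N$ gives a solution $u=O(\delta^8)$ of the equation $\dibar u=-\sqrt\epsilon\,fw\sqrt{d\zeta}\;\dibar\chi$.
Then
\[
	s=\hat s+\chi\sqrt\epsilon\,fw\sqrt{d\zeta},\qquad\text{where}\quad\hat s=s_0+u_y+u,
\]
is holomorphic on $N'$ and depends continuously on the parameters.

Near $\overline V_1$ write $\hat s=(a_1w+a_2w')\sqrt{dz}$. The functions $a_1,a_2$ are holomorphic, and they differ from the components of $s_0$ by
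$O(\delta^6)$. By Step 1, both $a_2$ and $a_1a_2'-a_2a_1'$ are bounded away from zero; here $a_j'=da_j/dz$. In particular,
$s$ has no zeros in $V_1\cap N'$. It has none elsewhere, since $s-s_0=O(\delta^6)$ off $V_1$. On $V_1\cap N'$ we have
\begin{equation}\label{eq:difference}
	ss^T-\hat s\hat s^T=\Bigl(\bigl(\epsilon f^2+2\sqrt{\epsilon\delta}\,a_1f\bigr)ww^T
	+\sqrt{\epsilon\delta}\,a_2f\,\bigl(ww'^T+w'w^T\bigr)\Bigr)d\zeta .
\end{equation}

By \eqref{eq:size} and the decay of $\widetilde P_v-P_v$, the function $f-\rho$ has a single-valued $14$-fold primitive on $W$ which is
bounded by $Ad^{14-\kappa}$. Let $\gamma\subset V_1\cap W'$ be a path from $\zeta_0$ to $\zeta_1$, with length measured in the $\zeta$-plane.
Integrating by parts $14$ times gives
\begin{equation}\label{eq:parts}
	\int_\gamma a_j(f-\rho)\,d\zeta=O\bigl(d(\zeta_0)^{14-\kappa}+d(\zeta_1)^{14-\kappa}\bigr)+O(\delta^{14}\,\length\,\gamma).
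\end{equation}
The first term on the right is absent if $\gamma$ is closed.

\smallskip\noindent{\em Step 3: killing the periods.}
Let $\oint_v$ denote the integral over the circle $|\zeta-v|=1/3$. Define $\alpha'_v,\beta'_v$ by the linear system
\begin{align*}
	2\pi i\bigl(\alpha'_va_1(v)+\delta\beta'_va_1'(v)\bigr)&=-\oint_va_1(f-\rho)\,d\zeta-\frac12\sqrt{\epsilon/\delta}\oint_vf^2d\zeta,\\
	2\pi i\bigl(\alpha'_va_2(v)+\delta\beta'_va_2'(v)\bigr)&=-\oint_va_2(f-\rho)\,d\zeta .
\end{align*}
If $(\alpha'_v,\beta'_v)=(\alpha_v,\beta_v)$, then the left hand sides equal $\oint_va_j\rho\,d\zeta$, and so $\oint_vss^T=0$ by
\eqref{eq:difference}.

Reroute the curves of our homology basis of $N$ around the discs $|\zeta-v|<1/3$. This increases their lengths by a bounded factor.
Let $\mathrm{Per}\in(\C^3)^l$ be the period vector of $ss^T$ over the new curves, and put $y'=y-\mathrm{Per}$.
Compose the continuous map
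\[
	(b,\alpha,\beta,y)\longmapsto(\Pscr(b,h),\alpha',\beta',y')
\]
with the nearest point retraction onto $\mathbf B$. By Brouwer's theorem, the composition has a fixed point. We use this point from now on.

At the fixed point $\Pscr(b,h)=b$, so Proposition \ref{prop:balance} (b) applies, with $t^2\#Z=O(\delta^{14})$. Together with
\eqref{eq:parts}, it gives $\alpha'_v,\beta'_v=O(\delta^{12})$.

Each curve of the basis meets $V_1$ in $O(1)$ arcs of $\zeta$-length $O(1/\delta)$. These arcs are closed, or have $1/d=O(\delta)$
at their endpoints. On such an arc, the integrals of $f^2d\zeta$ and $a_j(f-\rho)d\zeta$ are $O(\delta^{13})$, and the integral of
$a_j\rho\,d\zeta$ is $O(\delta^7)$. Off $V_1$ we have $s-\hat s=O(\delta^8)$, and the period vector of $\hat s\hat s^T$ is $y+O(\delta^8)$.
Hence $y'=O(\delta^7)$.

For small $\delta$ the retraction therefore does nothing, and $(\alpha',\beta',y')=(\alpha,\beta,y)$. So $ss^T$ has no periods on $N'$,
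and it defines a nonflat null immersion $G:N'\to\C^3$ with $G(p_0)=F(p_0)$.

\smallskip\noindent{\em Step 4: the position of the new surface.}
We claim that
\begin{equation}\label{eq:position}
	G-F=\Phi\,ww^T+O(\sqrt\delta)\ \ \text{on }N',\qquad |\Phi|\le A\epsilon(1+d)^{-\kappa},
\end{equation}
where $\Phi=0$ off $V_1$. Every point of $N$ can be joined to $p_0$ by a path of bounded length in $\overline N$ which meets $V_1$ in a bounded
number of arcs. For a point outside the discs $|\zeta-v|<1/3$, reroute this path as before. The claim then follows from
\eqref{eq:difference}, \eqref{eq:parts}, and Proposition \ref{prop:balance} (b). If the point lies in $V_1$, then $\Phi$ is the integral of
$\epsilon f^2d\zeta$ over the last arc.

On $\{|\zeta-v|\le1/3\}\setminus\Gamma_v$ we have $f=\widetilde P_v+f_v$, where $f_v$ is holomorphic on the whole disc, and $|f_v|\le A$
by the maximum principle. Let $\xi=\psi_v(\zeta)$ be the Riemann map of the exterior of $\Gamma_v$. From a given point, follow the curve
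$\gamma$ on which $\arg\xi$ is constant and $|\xi|$ increases, until it reaches the circle $|\zeta-v|=1/3$. On $\gamma$ we have
$|\xi|\le A$ and $|d\zeta/d\xi|\le A/(|\xi|-1)$. Lemma \ref{lem:plug} gives
\[
	\int_\gamma|\widetilde P_v|^2|d\zeta|\le A\int_\gamma|d\xi|\le A,\qquad
	\int_\gamma|\widetilde P_v|\,|d\zeta|\le A\int_\gamma\frac{|d\xi|}{\sqrt{|\xi|-1}}\le A .
\]
The terms in \eqref{eq:difference} which do not involve $\widetilde P_v$ are holomorphic on the disc, and so is $\hat s\hat s^T-s_0s_0^T$.
They may be integrated along a straight segment. This proves \eqref{eq:position}.

\smallskip\noindent{\em Step 5: regularity at the new ends.}
The function $\xi=\psi_v$ is a coordinate on $\overline{N'}$ near the boundary circle coming from $\Gamma_v$. Write
$s=\mathbf s(\xi)\sqrt{d\xi}$. In this step $\delta$ is fixed, and constants may depend on it.
Since $G$ is bounded, $|\mathbf s|=O((|\xi|-1)^{-1/2})$. On the other hand, $|\mathbf s|\ge|a_2|\,|dz/d\xi|^{1/2}$.
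The distortion theorem for univalent functions on $\{|\xi|>1\}$ therefore gives $|\mathbf s|\ge c'(|\xi|-1)^{1/2}$ near the circle, with $c'>0$.

For $\lambda>1$ close to $1$, replace $\mathbf s(\xi)$ by $\sqrt\lambda\,\mathbf s(\lambda\xi)$ on $\{1/\lambda<|\xi|\le2\}$,
and interpolate with a fixed cutoff function on $\{2\le|\xi|\le3\}$. Do this for each $v$. The resulting section is smooth near $\overline{N'}$.
Its $\dibar$-derivative is $O(\lambda-1)$ and is supported in fixed annuli. We make it holomorphic by solving the $\dibar$-equation,
and we kill its periods by Lemma \ref{lem:known} (c) and the implicit function theorem. Both corrections are $O(\lambda-1)$ on $\overline{N'}$.
By the two bounds on $\mathbf s$, they create no zeros and change the integrals by $O(\sqrt{\lambda-1})$.

We obtain an admissible pair $(N',F')$ such that, as $\lambda\to1$, we have $F'(\xi)=G(\lambda\xi)+o(1)$ for $|\xi|\le2$
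and $F'=G+o(1)$ elsewhere. The oscillation of $F$ on each disc $|\zeta-v|\le1/3$ is $O(\delta)$. Hence, for $\lambda$ close enough to $1$,
the map $F'$ also satisfies \eqref{eq:position}, with a new $\Phi$, and $|F'-G|<\delta$ on $V_1\cap W'$. This proves (i).

\smallskip\noindent{\em Step 6: lengths.}
We first show that for every $T>1$ there is $g(T)>0$, depending only on $T$, such that the following holds for small $\delta$.
\begin{enumerate}
\item[($**$)] Every arc of $\zeta$-diameter at least $1/3$ in $\{1/3\le d\le T\}$ is mapped by $F'$ to a set of diameter at least $g(T)\epsilon$.
\end{enumerate}
It suffices to prove this for $G$. The component of $dG$ along $ww^T$ equals $\epsilon f_*^2d\zeta$, where $f_*=f+\sqrt{\delta/\epsilon}\,a_1$.
For small $\delta$ we have $|f_*|\le A$ on $V_1\cap W$, and $|f_*|\ge1/2$ at the midpoints of unit pairs.
Suppose that no constant $g(T)$ works. Take a sequence of counterexamples, with $\delta$ so small that $V_1$ contains larger and larger
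$\zeta$-discs about the arcs. Translate the arcs to start at the origin, and shorten them to diameter $1/20$.
Along a subsequence, the sets $Z$ converge locally, the arcs converge to a continuum, and the functions $f_*$ converge
on the connected domain $\{d>1/4\}$ of the limit set. The limit function is not identically zero, because there is a midpoint within
distance $T+1$ of the origin. But a local primitive of its square is constant on the limit continuum. This is impossible, so ($**$) holds.

To prove (ii), let $\eta'$ be given by Lemma \ref{lem:lsc}. By \eqref{eq:position} there is $T$, independent of $\delta$, such that
$|F'-F|<\eta'$ off $\{d\le T\}$. An arc in $N'\cap\{d\le T\}$ of $\dist_F$-diameter at least $\eta'$ has $\zeta$-diameter at least a constant times
$1/\delta$. The discs $|\zeta-v|<1/3$ are at mutual distances at least $1/3$. So the number of consecutive subarcs of this arc to which ($**$)
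applies tends to infinity as $\delta\to0$, uniformly in the arc. For small $\delta$, its $F'$-length exceeds the diameter of
$(\overline N,\dist_F)$. Thus a path from $p_0$ to $x$ which contains such an arc is long enough, and to every other path we can apply
Lemma \ref{lem:lsc}. This proves (ii).

Finally, put $T=22/c+1$ and $g=g(T)/2$. We may assume that $2\eta<g\epsilon$. Choose a compact neighbourhood $U\subset V_1$ of $E$,
independent of $\delta$, with $\dist_F(p_0,U)>\dist_F(p_0,E)-\eta$. Consider a path in $N'$ from $p_0$ to $E$. By (ii), its part up to the first
point in $U$ has $F'$-length at least $\dist_F(p_0,E)-2\eta$. By \eqref{eq:Z}, the remaining part crosses $\{T-1\le d\le T\}$, and by ($**$)
it has length at least $2g\epsilon$. This proves (iii).
\end{proof}

Call a compact set $E\subset bM$ {\em good} if for every admissible pair $(N_*,F_*)$ and all $L,\eta>0$ there is an admissible pair $(N,F)$ with
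\[
	N\subset N_*,\qquad |F-F_*|<\eta\ \ \text{on }N,\qquad \dist_F(p_0,E)>L .
\]
By Lemma \ref{lem:lsc}, a finite union of good sets is good. By Lemmas \ref{lem:known} (b) and \ref{lem:lsc}, we may always
require in addition that $\dist_F(p_0,bN)>L$.

The next proof uses Nadirashvili's idea \cite{Nadirashvili} of moving orthogonally to the position vector.

\begin{lemma}\label{lem:good}
Every $c$-thick set $E$ is good.
\end{lemma}

\begin{proof}
Fix $(N_*,F_*)$, $L$, and $\epsilon>0$. Suppose that $(N,F)$ is admissible, $N\subset N_*$, and $\dist_F(p_0,E)\le L$.
We shall find an admissible pair $(N',F')$ with $N'\subset N$ such that
\begin{equation}\label{eq:round}
\begin{split}
	\sup_{N'}|F'-F_*|^2&\le\sup_N|F-F_*|^2+(A_0+2)^2\epsilon^2,\\
	\dist_{F'}(p_0,E)&\ge\min\bigl\{\dist_F(p_0,E)+g\epsilon/2,\ L+1/2\bigr\}.
\end{split}
\end{equation}
Starting from $(N_*,F_*)$, the distance to $E$ then exceeds $L$ after at most $1+2L/g\epsilon$ rounds. At that time
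$|F-F_*|^2\le(A_0+2)^2(\epsilon^2+2L\epsilon/g)$, which is as small as we please. So it suffices to prove \eqref{eq:round}.
By Lemma \ref{lem:lsc}, we may first modify $F$ by sufficiently small uniform amounts, also passing to a smaller domain.

For every $X\in\C^3$ there is a unit vector $w\in\C^2$ such that $ww^T$ is Hermitian orthogonal to $X$, since this is a homogeneous
quadratic equation for $w$. Suppose we have arranged that
\[
	E'=\{x\in E\cap N:\dist_F(p_0,x)\le L+1\}
\]
is a finite union of disjoint compact subsets of $N$, on each of which $F-F_*$ has oscillation less than $\epsilon$.
If $E'$ is empty, we are done. Otherwise there is a locally constant unit vector $w$ on a neighbourhood $V$ of $E'$ with
$|\langle ww^T,F-F_*\rangle|<\epsilon$ on $V$. Apply Lemma \ref{lem:step} to $E'$ with a small $\eta$. We have
\[
	|F-F_*+\Phi ww^T|^2\le|F-F_*|^2+2A_0\epsilon^2+A_0^2\epsilon^2,
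\]
so (i) gives the first inequality in \eqref{eq:round}. The second one follows from (iii) for points of $E'$, and from (ii) for points
of $E\setminus E'$.

It remains to obtain such a decomposition of $E'$. By Lemma \ref{lem:known} (b) we may assume that $\dist_F(p_0,bN)>L+3$.
Then $E'$ and $E''=\{x\in E\cap N:\dist_F(p_0,x)\le L+2\}$ are compact subsets of $N$. If $E$ is totally disconnected, the decomposition
clearly exists. {\em This proves the lemma for totally disconnected sets.}

Now let $E$ be arbitrary. It is nowhere dense, so by Baire's theorem a generic horizontal or vertical line in the $z$-plane meets it in a
nowhere dense subset of that line. Choose a finite grid $Y$ of such lines, so fine that $F-F_*$ has oscillation less than $\epsilon/2$ on the part of $E''$
in each rectangle of the grid. The set $E\cap Y$ is totally disconnected and $c$-thick, hence good. After an arbitrarily small uniform
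modification of $(N,F)$, we may therefore assume that both $E\cap Y$ and $bN$ are at distance greater than $L+2$ from $p_0$.
By Lemma \ref{lem:lsc}, the set $E'$ of the modified pair is a compact subset of $(E''\cap N)\setminus Y$. Its intersections with the
rectangles form the required decomposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:mainbis}]
Let $E_j$ be the set of points $p\in bM$ such that $K\cap\overline D(p,r)$ contains a continuum of diameter at least $r/j$ for every
$r\le1/j$. These sets increase, and their union is $bM$. They are closed, as one sees by taking Hausdorff limits of continua.

Each $E_j$ is good. Indeed, given an admissible pair $(N,F)$ and $L>0$, we first arrange that $\dist_F(p_0,bN)>L+2$. The points of $E_j\cap N$ at
distance at most $L+1$ from $p_0$ then form a compact subset of $N_0$. This set is a finite union of $c$-thick sets, for suitable coordinate discs
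and constants $c$, so it is good by Lemma \ref{lem:good}. By Lemma \ref{lem:lsc}, the other points of $E_j$ remain at distance greater than $L$
after a sufficiently small modification.

Hence we can construct inductively admissible pairs $(N_j,F_j)$ with $N_j\subset N_{j-1}$ such that
\[
	|F_j-F_{j-1}|<\eta_j\ \ \text{on }N_j,\qquad \dist_{F_j}(p_0,E_j)>j,\qquad \dist_{F_j}(p_0,bN_j)>j .
\]
Here $\eta_j>0$ is chosen after $F_{j-1}$. By Lemma \ref{lem:known} (a) we may take each $F_j$ $(j\ge1)$ injective.
Let the numbers $\eta_j$ decrease fast enough. Then $F_j$ converges uniformly on $M$ to a map $F$ which is as close to $F_0$ as desired.
On each compact set of a fixed exhaustion of $M$, being an injective immersion is an open condition on holomorphic maps of $M$, so $F$
is an injective null immersion. Moreover, $\dist_F\ge\dist_{F_j}-1$ on $M$ for all $j$ by Lemma \ref{lem:lsc}.

Let $\gamma$ be a divergent path in $M$ starting at $p_0$. It has a cluster point $p\in bM$, and $p\in E_j$ for all large $j$.
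For such $j$, the path comes arbitrarily close to $E_j\cap N_j$ if $p\in N_j$, and to $bN_j$ otherwise. In both cases
$F\circ\gamma$ has length at least $j-1$. Thus $F$ is complete.
\end{proof}

\section{Other geometries and prescribed Cantor sets}\label{sec:other}

\begin{corollary}\label{cor:other}
Let $M$ be as in Theorem \ref{th:mainbis}. Then $M$ admits a complete immersion with relatively compact image in each of the following classes:
\begin{enumerate}[\rm (a)]
\item holomorphic immersions into a given complex manifold of dimension at least $2$;
\item holomorphic null immersions into $SL_2(\C)$;
\item conformal immersions of constant mean curvature $1$ into hyperbolic $3$-space.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $F=(F_{ij})$ be a complete bounded null immersion, written as a symmetric matrix. Since $dF_{12}^2=dF_{11}dF_{22}$,
the map $(F_{11},F_{22}):M\to\C^2$ is a bounded immersion whose metric is comparable to that of $F$. Placing it in a coordinate chart gives (a).
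Parts (b) and (c) follow by translating $F$ and applying the correspondence of Mart\'in, Umehara, and Yamada \cite{MUY}
and Bryant's projection, exactly as in \cite{AF2015}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cantor}]
Let $\Ascr$ be the Banach space of continuous maps $R\to\C^2$ which are holomorphic on $M$. We show that a generic element of $\Ascr$
is a complete immersion on $M$.

Suppose that, in a coordinate $z$, we have $\Hscr^\alpha_\infty(K\cap\overline D(p,r))\ge cr^\alpha$ with $\alpha>1$. By Frostman's lemma, this set
carries a probability measure $\mu$ with $\mu(D(x,t))\le A(t/r)^\alpha$ for all $x$ and $t$. In this proof, $A$ denotes constants depending only on $c$ and $\alpha$.
The function
\[
	f_{p,r}(z)=r\int\frac{d\mu(x)}{z-x}
\]
is continuous on $\C$, bounded by $A$, holomorphic off $K\cap\overline D(p,r)$, and asymptotic to $r/z$ at infinity.

Fix one such measure $\mu$. Its support is infinite, so the holomorphic $1$-forms on $R$ remain linearly independent on it. Given a smooth
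$(0,1)$-form $\beta$ on $R$, we can therefore subtract a term $\phi\mu\,d\bar z$, with $\phi$ smooth, to make it annihilate these forms.
By Serre duality we obtain a continuous function $u$ on $R$ with
\begin{equation}\label{eq:dbar}
	\dibar u=\beta\ \ \text{on }M,\qquad \sup|u|\le\mathrm{const}\cdot\sup|\beta| .
\end{equation}
The same argument, using $1$-forms with a double pole, shows that elements of $\Ascr$ attain every $1$-jet at every point of $M$.
The equation $dF=0$ has complex codimension two. By transversality, the maps which are immersions on a given compact subset of $M$ form an open dense
subset of $\Ascr$.

By hypothesis, $bM$ is a countable union of compact sets $E$, each contained in a coordinate disc, on which the above lower bound holds with
fixed $c$ and $\alpha$ for all $r$ below a fixed threshold. Fix such a set $E$ and a point $p_0\in M$. For $F\in\Ascr$, let $L(F)$ be the supremum of the numbers $L$ with the
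following property: there is an integer $n$ such that every path in $R$ from $p_0$ to $E$ contains successive points $x_0,\ldots,x_n$ with
$\sum_j|F(x_j)-F(x_{j-1})|\ge L$. The function $L(\cdot)$ is lower semicontinuous on $\Ascr$. If a path in $M$ starts at $p_0$ and clusters at a point of $E$, then
its image under $F$ has length at least $L(F)$. By Baire's theorem, it remains to show that each set $\{F:L(F)>L\}$ is dense.

Let $F_*,F\in\Ascr$ and $\epsilon>0$, and assume that $L(F)\le L$. For small $\delta$, choose a maximal subset $\{p_j\}$ of $E$ with mutual distances at least $10\delta$.
Choose unit vectors $w_j\in\C^2$ Hermitian orthogonal to $(F-F_*)(p_j)$, and put
\[
	G=\sum_jf_{p_j,\delta}^3\,w_j .
\]
The $j$-th term is bounded by $A(1+|z-p_j|/\delta)^{-3}$, so $|G|\le A$. As $\delta\to0$, the map $G$ tends to zero locally uniformly off $E$,
and $\langle G,F-F_*\rangle$ tends to zero uniformly. Cut off $G$ outside a fixed neighbourhood of $E$ and correct it by \eqref{eq:dbar}.
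This gives $\widetilde G\in\Ascr$ which differs by $o(1)$ from $G$ near $E$, and from $0$ elsewhere. Hence $F'=F+\epsilon\widetilde G$ satisfies
\[
	\sup|F'-F_*|^2\le\sup|F-F_*|^2+A\epsilon^2 .
\]

In the variable $(z-p_j)/\delta$, the Laurent coefficient of $G$ of order $-3$ on the circle of radius $3$ equals $w_j$.
The normal family argument used for ($**$) gives a constant $g>0$, depending only on $c$ and $\alpha$, with the following property.
Every arc along which the distance to $\{p_j\}$ goes from $20\delta$ to $10\delta$ contains two points at which the values of $G$ differ by
at least $g$. For small $\delta$, the values of $F'$ at these points differ by at least $g\epsilon/2$.

Every path from $p_0$ to $E$ contains such an arc after it first enters a fixed small neighbourhood of $E$. Up to that entry point,
$F'=F+o(1)$. It follows that $L(F')\ge L(F)+g\epsilon/4$ for small $\delta$. Starting from $F_*$, after at most $1+4L/g\epsilon$ rounds we reach
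a map $F$ with $L(F)>L$ and $|F-F_*|^2\le A(\epsilon^2+4L\epsilon/g)$. Since $\epsilon$ is arbitrary, this completes the proof.
\end{proof}

\end{document}
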